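# Locally Robust Semiparametric Estimation Without a Product Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debiased GMM relies on a first step $\gamma$ and a debiasing function $\alpha$, and the usual theory asks that the product of their estimation errors be $o_p(n^{-1/2})$. We give an automatic correction that can be applied to any learner of $\alpha$. It preserves the mean square rate and makes the error nearly orthogonal, in the population, to every member of a countable dictionary. The resulting GMM estimator is asymptotically normal under a condition weaker than the product rate.

For smooth nonlinear moments, an $o_p(n^{-1/4})$ rate and an entropy condition for $\gamma$ suffice, with nothing assumed about $\alpha$ except boundedness. For doubly robust moments one estimator attains the minimax rate without knowing the approximation errors or which function is easier to learn. For functionals of a conditional quantile we find a new minimax rate. When $\alpha$ is unrestricted and the conditional density has two derivatives, the critical first step rate is $n^{-5/18}$. We also show that the product rate cannot be improved with instrumental variables first steps.

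**Keywords:** Orthogonal moments, balancing, double robustness, conditional quantiles, minimax rates, GMM.

**JEL classification:** C13; C14; C21.

## 1. Introduction

Parameters in economics and causal inference are often identified by moments that involve an unknown function $\gamma_0$. Chernozhukov, Escanciano, Ichimura, Newey, and Robins (2022), CEINR from here on, make such moments orthogonal by adding a term that involves a second function $\alpha_0$. Their Lemma 15 and Theorem 18 give asymptotic normality of the cross-fit GMM estimator when two remainders are small. With $\epsilon_\gamma$ and $\epsilon_\alpha$ denoting the root mean square errors of the two learners, the remainders are controlled by

$$\epsilon_\gamma=o_p(n^{-1/4}),\qquad \epsilon_\gamma\epsilon_\alpha=o_p(n^{-1/2}).\tag{1.1}$$

The first condition is not needed under double robustness. The second requires a rate for an object, such as an inverse propensity score or an inverse conditional density, about which little may be known.

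This paper weakens the second condition. We pass once through part of the training sample and adjust the learner of $\alpha_0$ so that its error is nearly orthogonal to the directions in which the first step may be wrong. We call the resulting estimator balanced GMM.

Balancing has four benefits. First, our main result, Theorem 4, replaces $\epsilon_\gamma\epsilon_\alpha$ by a quantity that is never larger and can be $o_p(n^{-1/2})$ even when $\epsilon_\alpha$ does not vanish. Second, for smooth nonlinear moments the product condition can be deleted when $\gamma_0$ lies in any one of countably many classes with finite entropy integral. Third, for doubly robust moments, including average treatment effects, a single estimator adapts to the minimax rate. Fourth, balancing applies to conditional quantiles, where it attains a minimax rate that depends on the smoothness of the conditional density in the outcome alone.

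Balakrishnan, Kennedy, and Wasserman (2023) and Jin and Syrgkanis (2025) showed that the remainders in (1.1) are unimprovable if nothing is known beyond $\epsilon_\gamma$ and $\epsilon_\alpha$. Any improvement must therefore use more information, such as a family of candidates for $\gamma_0$. For linear functionals of a conditional mean, Athey, Imbens, and Wager (2018) and Hirshberg and Wager (2021) avoided a rate for $\alpha_0$ by balancing a sparse linear or a convex Donsker class. Bradic et al. (2019) obtained root-n consistency when either function is sufficiently approximately sparse.

The closest results are those of Gu, Yin, Cai, and Fan (2026), Gu (2026), and Hu and Simchi-Levi (2026). They separate the approximation error of a learner from its stochastic error and determine the minimax rate for the partially linear model. The first two papers also give upper bounds for other linear functionals. The idea of balancing differences of candidate regressions while staying close to an initial learner is due to Gu (2026). That estimator fits weights on the evaluation sample, is tuned using the error budgets, and selects one of two procedures according to which function is easier. Hu and Simchi-Levi list adaptation, and sharp rates beyond the partially linear model, as open problems. We address both, with complexity measured by metric entropy. Our correction is a function estimated outside the evaluation sample, which lets us treat nonlinear GMM and residuals whose slope depends on the outcome.

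The correction is built from known tools of online learning. Orthogonality of an error to a class of functions is the multiaccuracy of Hébert-Johnson et al. (2018), which Kim et al. (2022) applied to covariate shift. Choosing predictions so that no test can accumulate wealth is the defensive forecasting of Vovk, Takemura, and Shafer (2005); see also Noarov and Roth (2026). Gupta et al. (2021) converted such procedures to batch learners. The multiplicative update is from Cesa-Bianchi, Mansour, and Stoltz (2007), mixing over step sizes is from Koolen and van Erven (2015), and corrections proportional to wealth appear in Orabona and Pál (2016).

Higher order corrections are another way to improve on (1.1), as in Robins et al. (2008), Bonhomme et al. (2026), and Zhang, Liu, and Zhang (2026). They exploit a specified linear space or parametric form and can then tolerate first steps slower than $n^{-1/4}$. Our lower bounds concern candidate families with no such structure.

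The results have limits. We assume bounded functions and a structure, Assumption 1, that is narrower than the abstract setting of CEINR. Theorem 8 shows that some such restriction is necessary. The three closest papers measure complexity by local Rademacher averages, and our results do not formally contain theirs for every class. Computation is proportional to the size of the dictionary, which is polynomial for sparse linear first steps but very large in general.

Section 2 describes the estimator and three examples. Section 3 gives the balancing property. Section 4 treats doubly robust moments. Section 5 gives the general asymptotic theory and the lower bounds. All proofs are in Appendix A.

## 2. Balanced GMM

### 2.1 The Estimator

The data $W_1,\dots,W_n$ are i.i.d. with distribution $F_0$, and $X$ is a subvector of $W$. The orthogonal moment function is

$$\psi(w,\gamma,\alpha,\theta)=g(w,\gamma,\theta)+\phi(w,\gamma,\alpha),$$

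where $\gamma$ and $\alpha$ are real functions of $x$. Let $\bar\psi(\gamma,\alpha,\theta)=E[\psi(W,\gamma,\alpha,\theta)]$ and $\psi_0(w)=\psi(w,\gamma_0,\alpha_0,\theta_0)$, with $E[\psi_0(W)]=0$. When $g$ is a vector each component has its own $\alpha$, and the construction below is applied to each.

We write $\|\cdot\|$ for the $L^2(F_0)$ norm, $\|\cdot\|_\infty$ for the supremum norm, and $[z]_c=\max\{-c,\min\{z,c\}\}$. The expectation $E$ holds estimated functions fixed, while $\mathbb E$ averages over the sample. Positive constants $C$ and $c$ do not depend on $n$. In statements about rates $F_0$ may vary with $n$, so that those statements are uniform. In statements about limiting distributions $F_0$ is fixed.

Split the sample into a fixed number $L\ge2$ of folds $I_\ell$ of nearly equal size, and split the complement of each fold in half. The first half gives initial estimators $\tilde\gamma,\tilde\alpha,\tilde\theta$ by any method, and $\tilde\alpha=0$ is allowed. We assume $|\gamma_0|,|\tilde\gamma|\le1$ and $|\alpha_0|,|\tilde\alpha|\le B$ for a known constant $B$. Let

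$$\epsilon_\gamma=\|\tilde\gamma-\gamma_0\|,\qquad\epsilon_\alpha=\|\tilde\alpha-\alpha_0\|.$$

Conditions are imposed on every fold and component, and we usually omit these indices.

The correction uses two inputs, both of which may depend on the first half. One is a function $T(w,\alpha,u)$ that estimates the derivative of $\psi$ with respect to $\gamma$ in the direction $u$. It comes with a known $M\ge1$, possibly growing with $n$, such that $|T(w,\alpha,u)|\le M\|u\|_\infty$ for $|\alpha|\le B$. The other is a *dictionary* $\mathcal H$, a countable indexed family of functions with $\|h\|\le C$ and weights $\pi(h)>0$ that sum to at most one.

Relabel the second half as $W_1,\dots,W_m$, so that $m$ is of order $n$. Let $\mathcal E=\{\pm2^k/m:k=0,\dots,\lceil2\log_2m\rceil\}$. For $j=(h,\eta)\in\mathcal H\times\mathcal E$ put

$$u_j=\frac{[\eta h]_1}{2M},\qquad\omega_{j0}=\frac{\pi(h)}{|\mathcal E|}.$$

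For $t=1,\dots,m$ compute

$$\alpha_t=\Big[\tilde\alpha+\sum_j\omega_{j,t-1}u_j\Big]_B,\qquad\omega_{jt}=\omega_{j,t-1}\{1+T(W_t,\alpha_t,u_j)\}.\tag{2.1}$$

The balanced learner is $\hat\alpha=m^{-1}\sum_t\alpha_t$. One can read $\omega_{jt}$ as the wealth from betting that orthogonality fails in direction $u_j$. A direction in which it does fail gains wealth until the correction removes the failure.

Balanced GMM is the CEINR estimator with this $\hat\alpha$:

$$\hat\theta=\arg\min_{\theta\in\Theta}\hat\psi(\theta)'\hat\Upsilon\hat\psi(\theta),\qquad\hat\psi(\theta)=\frac1n\sum_{\ell}\sum_{i\in I_\ell}\psi(W_i,\tilde\gamma_\ell,\hat\alpha_\ell,\theta).$$

Let $\hat\Psi$ be the sample second moment matrix of $\psi(W_i,\tilde\gamma_\ell,\hat\alpha_\ell,\tilde\theta_\ell)$ and $\hat G=\partial\hat\psi(\hat\theta)/\partial\theta$. The variance estimator is $\hat V=(\hat G'\hat\Upsilon\hat G)^{-1}\hat G'\hat\Upsilon\hat\Psi\hat\Upsilon\hat G(\hat G'\hat\Upsilon\hat G)^{-1}$.

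### 2.2 Examples

**Example 1:** For functionals $D_1,D_2$ that are linear in their second argument, let

$$\psi=D_1(w,\gamma)+D_2(w,\alpha)-S(w)\alpha(x)\gamma(x)-\theta,\qquad T=D_1(w,u)-S(w)\alpha(x)u(x).$$

These are doubly robust moments of the mixed bias form in Rotnitzky, Smucler, and Robins (2021). With $S=1$ and $D_2=y\alpha(x)$ they give linear functionals of $E[Y|X]$, such as the average treatment effect.

**Example 2:** Suppose $E[\lambda(W,\gamma_0(X))|X]=0$ for a smooth residual $\lambda$, and $\phi=\alpha(x)\lambda(w,\gamma(x))$. Let $g$ depend on $\gamma$, possibly nonlinearly, through its values at $X^1,\dots,X^J$. These are known functions of $W$, such as counterfactual or next period covariates. Let $g_j$ be the derivative of $g$ with respect to the $j$th value and $\lambda'$ the derivative of $\lambda$ in its second argument. Then

$$T=\sum_{j=1}^Jg_j(w,\tilde\gamma,\tilde\theta)u(x^j)+\alpha(x)\lambda'(w,\tilde\gamma(x))u(x).$$

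**Example 3:** Let $\gamma_0(X)$ be the $\tau$th conditional quantile of $Y$ and $\theta_0=E[D(W,\gamma_0)]$ for a linear $D$. For a kernel $k$ and bandwidth $b$,

$$\psi=D(w,\gamma)-\theta+\alpha(x)\{\tau-1(y<\gamma(x))\},\qquad T=D(w,u)-\frac{\alpha(x)u(x)}{b}k\Big(\frac{y-\tilde\gamma(x)}b\Big).$$

## 3. Automatic Balancing

The following condition gives the structure used by the recursion.

**Assumption 1:** *With probability approaching one, $T(w,\alpha,u)$ is linear in $u$, and there are functions $v$ and $\alpha_*$ of $x$, possibly depending on the first half sample, such that $1/C\le v\le C$, $|\alpha_*|\le B$, and for all $|\alpha|\le B$ and bounded $u$,*

$$E[T(W,\alpha,u)]=E[v(\alpha_*-\alpha)u],\qquad E[T(W,\alpha,u)^2]\le CM\|u\|^2.$$

In the examples $-v$ is the conditional slope of the residual, and $\alpha_*$ equals or is close to $\alpha_0$. The estimator uses neither. Write $\langle u_1,u_2\rangle=E[vu_1u_2]$ and $\|u\|_v^2=\langle u,u\rangle$. Define

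$$s(h)=\sqrt{\frac{M\ln(m/\pi(h))}m},$$

$$N(\delta,e)=\inf\Big\{e\Big\|\delta-\sum_kc_kh_k\Big\|+\sum_k|c_k|\,s(h_k)\Big(\|h_k\|+\frac1m\Big)\Big\}.\tag{3.1}$$

The infimum is over finite linear combinations of members of $\mathcal H$. The empty combination shows that $N(\delta,e)\le e\|\delta\|$.

**Theorem 1:** *Conditional on any first half sample for which the statements in Assumption 1 hold,*

*i) $\mathbb E\|\hat\alpha-\alpha_*\|_v^2\le\|\tilde\alpha-\alpha_*\|_v^2+2/m$;*

*ii) with probability at least $1-C/m$, $|\langle\hat\alpha-\alpha_*,h\rangle|\le Cs(h)(\|h\|+1/m)$ for all $h\in\mathcal H$;*

*iii) $\mathbb E\|\hat\alpha-\alpha_*\|^2\le C\{N(\tilde\alpha-\alpha_*,1)+1/m\}$.*

By i) the cost of balancing in mean square is at most $2/m$, however large the dictionary. The bound in ii) does not involve the quality of $\tilde\alpha$.

Conclusion iii) gives consistency from an arbitrary start. Call $\mathcal H$ *complete* if it includes, with weights not depending on $n$, a fixed family that is dense in mean square among functions bounded by $B$. For $X\in\mathbb R^d$, step functions with rational values in $[-B,B]$ on finitely many rational boxes form such a family for every $F_0$. Any dictionary can be completed after halving its weights, which affects only constants.

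A natural dictionary comes from a *library* $\mathcal G$ of candidates for $\gamma_0$. This is a countable family of functions $\zeta$ with $|\zeta|\le1$ and positive weights $\pi_{\mathcal G}(\zeta)$ that sum to at most one. Give $\tilde\gamma$ the weight $1/2$ and each $\zeta$ the weight $\pi_{\mathcal G}(\zeta)/2$. The dictionary *generated* by $\mathcal G$ consists of all differences of two of these functions, with product weights. The learner $\tilde\gamma$ need not belong to $\mathcal G$. Let

$$K(t)=\min\{\ln(1/\pi_{\mathcal G}(\zeta)):\ \zeta\in\mathcal G,\ \|\zeta-\gamma_0\|\le t\},$$

with $K(t)=\infty$ if there is no such $\zeta$.

We say $\gamma_0$ has *budgets* $(a,s)$ if $K(a)+\ln n\le2ns^2$. Here $a$ is an approximation error and $s$ a stochastic error, and both may depend on $n$. We say $\gamma_0$ is *compressible* if the library is fixed and $\int_0^1\sqrt{K(t)}\,dt<\infty$.

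**Lemma 2:** *If $\mathcal H$ includes the dictionary generated by $\mathcal G$, then i) for any budgets $(a,s)$,*

$$N(\tilde\gamma-\gamma_0,e)\le ea+C\sqrt M\,s\,(\epsilon_\gamma+a+1/m);$$

*and ii)*

$$N(\tilde\gamma-\gamma_0,e)\le\frac em+C\sqrt{\frac Mm}\int_0^{\epsilon_\gamma+1/m}\sqrt{K(t)+\ln m}\,dt.$$

Suppose $\gamma_0$ lies in a class with known $t$-nets of log cardinality at most $Ct^{-p}$. Spreading weight $2^{-k}$ uniformly over the $2^{-k}$-net gives $K(t)\le Ct^{-p}$ for $t\le1$. Thus $\gamma_0$ is compressible if $p<2$, as for Hölder functions on $[0,1]^d$ with more than $d/2$ derivatives. Countably many libraries can be merged at the cost of an additive constant in $K$, so the correct class need not be known.

Compressibility is close to what the first condition in (1.1) already demands. Let $\gamma_0$ lie in a known bounded class, and let $X$ have a bounded density relative to a known distribution $Q$. Suppose the class is uniformly learnable in $L^2(Q)$ at rate $n^{-r}$, $1/4<r<1/2$, in Gaussian regression with design $Q$. Fano's inequality with $n\asymp t^{-1/r}$ bounds the log cardinality of a $t/2$-separated subset of any $t$-ball in the class by $Ct^{2-1/r}$. Summing over dyadic $t$ gives nets with $p=1/r-2<2$. This link between rates and entropy is classical; see Yang and Barron (1999).

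## 4. Double Robustness

In Example 1 the two functions enter symmetrically, and both can be balanced at once.

**Assumption 2:** *$|S|\le C$ and $v(X)=E[S|X]\ge1/C$. For $i=1,2$, $|D_i(w,u)|\le C\|u\|_\infty$ and $E[D_i(W,u)^2]\le C\|u\|^2$. Also $E[D_1(W,u)]=\langle\alpha_0,u\rangle$, $E[D_2(W,u)]=\langle\gamma_0,u\rangle$, and $\theta_0=\langle\alpha_0,\gamma_0\rangle$.*

Take libraries $\mathcal G$ for $\gamma_0$ and $\mathcal A$ for $\alpha_0$, the latter bounded by $B$. Run two copies of (2.1) on the same observations, with $M$ a large constant. The first produces $\alpha_t$ from the dictionary generated by $\mathcal G$, with the current $\gamma_t$ in place of $\tilde\gamma$. The second produces $\gamma_t$, using $T=D_2(w,u)-S\gamma u$ and the dictionary generated by $\mathcal A$ and the current $\alpha_t$. At each $x$ step $t$ has the form

$$\alpha_t(x)=[\tilde\alpha(x)+H_t(x,\gamma_t(x))]_B,\qquad\gamma_t(x)=[\tilde\gamma(x)+H_t'(x,\alpha_t(x))]_1,\tag{4.1}$$

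where $H_t$ and $H'_t$ are the two wealth weighted sums. This reduces to a scalar fixed point equation, which has a measurable solution. The estimator $\hat\theta$ sets to zero the cross-fit average of $m^{-1}\sum_t\psi(W_i,\gamma_t,\alpha_t,\theta)$.

**Theorem 3:** *Suppose Assumption 2 is satisfied.*

*a) If $\gamma_0$ and $\alpha_0$ have budgets $(a_\gamma,s_\gamma)$ and $(a_\alpha,s_\alpha)$, $\epsilon_\gamma=O_p(a_\gamma+s_\gamma)$, and $\epsilon_\alpha=O_p(a_\alpha+s_\alpha)$, then $\hat\theta-\theta_0=O_p(n^{-1/2}+\rho_1)$, where*

$$\rho_1=a_\gamma a_\alpha+\min\{a_\gamma s_\alpha+s_\gamma^2,\ a_\alpha s_\gamma+s_\alpha^2\}.$$

*b) If $\epsilon_\gamma+\epsilon_\alpha\overset p\to0$, then $\sqrt n(\hat\theta-\theta_0)\overset d\to\mathcal N(0,E[\psi_0^2])$ under any one of the following: i) $\sqrt n\epsilon_\gamma\epsilon_\alpha\overset p\to0$; ii) the hypotheses of a) hold and $\sqrt n\rho_1\to0$; iii) $\gamma_0$ is compressible and $\epsilon_\gamma\sqrt{\ln n}\overset p\to0$; iv) $\alpha_0$ is compressible and $\epsilon_\alpha\sqrt{\ln n}\overset p\to0$.*

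The expression $\rho_1$ is the one Gu (2026) and Hu and Simchi-Levi (2026) found for the partially linear model with known budgets. Here it is attained throughout Example 1 by an estimator that does not use the budgets. The penalized learners of Lemma A3 satisfy the rate hypotheses for every valid choice of budgets. With those learners $\hat\theta$ attains the smallest $\rho_1$ that the libraries allow, with no undersmoothing parameter to select.

## 5. Asymptotic Theory

We now return to the general estimator of Section 2. The next two conditions play the roles of the continuity and GMM conditions in CEINR.

**Assumption 3:** *$\|\psi_0\|\le C$, and there is a fixed finite increasing function $\varpi$ with $\varpi(0+)=0$ such that $\|\psi(\cdot,\tilde\gamma,\alpha,\theta_0)-\psi_0\|\le\varpi(\epsilon_\gamma+\|\alpha-\alpha_0\|)$ for all $|\alpha|\le B$.*

**Assumption 4:** *i) $\theta_0$ is interior to $\Theta$, $\hat\theta\overset p\to\theta_0$, and $\hat\Upsilon\overset p\to\Upsilon$; ii) with probability approaching one $\hat\psi$ is differentiable on a neighborhood of $\theta_0$, and $\partial\hat\psi(\bar\theta)/\partial\theta\overset p\to G$ whenever $\bar\theta\overset p\to\theta_0$; iii) $G'\Upsilon G$ is nonsingular; iv) $\|g(\cdot,\tilde\gamma,\tilde\theta)-g(\cdot,\tilde\gamma,\theta_0)\|\overset p\to0$.*

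Define a linearization error and a total remainder by

$$r_n=\sup_{|\alpha|\le B}\big|\bar\psi(\tilde\gamma,\alpha,\theta_0)-\langle\alpha_*-\alpha,\tilde\gamma-\gamma_0\rangle\big|+\|\alpha_*-\alpha_0\|\epsilon_\gamma,$$

$$R_n=r_n+N(\tilde\gamma-\gamma_0,\epsilon_\alpha),$$

taking the maximum over folds and components.

**Theorem 4:** *If Assumptions 1 and 3 are satisfied then $\hat\psi(\theta_0)=O_p(n^{-1/2}+R_n)$. If in addition i) $\epsilon_\gamma+\|\alpha_*-\alpha_0\|\overset p\to0$; ii) either $\epsilon_\alpha\overset p\to0$, or else $\tilde\alpha=0$, $\mathcal H$ is complete, and $M\ln(n)/n\to0$; and iii) $\sqrt nR_n\overset p\to0$, then*

$$\sqrt n\hat\psi(\theta_0)=\frac1{\sqrt n}\sum_{i=1}^n\psi_0(W_i)+o_p(1).\tag{5.1}$$

*If Assumption 4 also holds then, for $\Psi=E[\psi_0\psi_0']$,*

$$\sqrt n(\hat\theta-\theta_0)\overset d\to\mathcal N(0,V),\qquad\hat V\overset p\to V=(G'\Upsilon G)^{-1}G'\Upsilon\Psi\Upsilon G(G'\Upsilon G)^{-1}.\tag{5.2}$$

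The conclusions are those of Lemma 15 and Theorem 18 of CEINR, with the same variance. The term $r_n$ corresponds to the first condition in (1.1). It is zero in Example 1 and quadratic in Example 2. The product in the second condition has been replaced by

$$N(\tilde\gamma-\gamma_0,\epsilon_\alpha)\le\epsilon_\gamma\epsilon_\alpha.$$

This inequality holds for every dictionary, so a poor choice of dictionary does no harm to the rate condition.

### 5.1 Example 2: Smooth Nonlinear Moments

**Assumption 5:** *i) The distribution of each $X^j$ has a density bounded by $C$ relative to that of $X$; ii) for function values in $[-1,1]$, $g_j$ and $\lambda'$ are bounded and are Lipschitz in the function values and $\theta$, uniformly in $w$; iii) $-E[\lambda'(W,t)|X]\ge1/C$ for $|t|\le1$; iv) $\|g(\cdot,\gamma_0,\theta_0)\|\le C$ and $E[\lambda(W,\gamma_0(X))^2|X]\le C$.*

**Theorem 5:** *If Assumption 5 is satisfied, $B$ and $M$ are large enough constants, and $\mathcal H$ includes the dictionary generated by $\mathcal G$, then Assumptions 1 and 3 hold. Moreover:*

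*a) If $\gamma_0$ has budgets $(a,s)$, $\epsilon_\gamma+|\tilde\theta-\theta_0|=O_p(a+s)$, and $\epsilon_\alpha=O_p(e)$, then $R_n=O_p(\rho_2)$, where*

$$\rho_2=ae+a^2+s^2.$$

*b) If $\gamma_0$ is compressible, $\epsilon_\gamma+|\tilde\theta-\theta_0|=o_p(n^{-1/4})$, $\tilde\alpha=0$, $\mathcal H$ is complete, and Assumption 4 holds, then (5.2) holds.*

The conditions on the rate of $\tilde\theta$ can be omitted when the $g_j$ do not depend on $\theta$. Part b) gives the CEINR conclusion with no smoothness, sparsity, or rate condition on $\alpha_0$. For instance, if $\gamma_0$ is compressible and $\epsilon_\gamma$ is of order $n^{-0.26}$, condition (1.1) requires $\epsilon_\alpha=o_p(n^{-0.24})$. Part b) allows any bounded measurable $\alpha_0$.

### 5.2 Example 3: Functionals of a Conditional Quantile

For quantiles the slope of the residual is a conditional density. We allow that density to depend on $x$ in an arbitrary way, so that it cannot be learned at any uniform rate. Balancing needs only its averages against dictionary elements.

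**Assumption 6:** *i) $|D(w,u)|\le C\|u\|_\infty$, $E[D(W,u)^2]\le C\|u\|^2$, and $E[D(W,u)]=E[\nu(X)u(X)]$ with $|\nu|\le C$; ii) for some $\beta\ge1$ the conditional density $f(y|x)$ has Hölder norm of order $\beta$ in $y$ at most $C$, and $f(y|x)\ge1/C$ for $|y|\le1$; iii) $k$ is bounded, is supported on $[-1,1]$, integrates to one, and has zero moments of orders $1,\dots,\lceil\beta\rceil-1$.*

Here $\alpha_0(x)=\nu(x)/f(\gamma_0(x)|x)$ and $\hat\theta-\theta_0=\hat\psi(\theta_0)$. Let $\kappa=2\beta/(2\beta+1)$.

**Theorem 6:** *If Assumption 6 is satisfied, $b\to0$, and $B$ and $bM$ are large enough constants, then Assumptions 1 and 3 hold and $r_n\le C\epsilon_\gamma(b^\beta+\epsilon_\gamma)$. Suppose also that $\mathcal H$ includes the dictionary generated by $\mathcal G$.*

*a) If $\gamma_0$ has budgets $(a,s)$ with $s\to0$, $\epsilon_\gamma=O_p(a+s)$, $\epsilon_\alpha=O_p(e)$ with $e>0$, and $b^\beta=\min\{e,s^\kappa\}$, then $R_n=O_p(\rho_3)$, where*

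$$\rho_3=ae+a^2+s^2+s\min\{e,s^\kappa\}.$$

*b) If $K(t)\le Ct^{-p}$ for $t\le1$ with $0<p<2\kappa$, $\epsilon_\gamma=O_p(\delta_n)$ for $\delta_n=n^{-1/(2+p)}$, $b^\beta=\delta_n^\kappa$, $\tilde\alpha=0$, $\mathcal H$ is complete, and $\tilde\theta\overset p\to\theta_0$, then (5.2) holds.*

CEINR take $\beta=2$. Their Theorem 22 requires an $\ell_1$ bounded approximation of $\alpha_0$, together with either approximate sparsity of $\alpha_0$ or a first step rate faster than $n^{-1/3}$. For $\beta=2$ part b) requires that $\delta_n$ be faster than $n^{-5/18}$ and imposes no structure on $\alpha_0$.

Sparse linear quantile regression gives a computable case. Let $\mathcal H$ consist of $P\ge n$ bounded regressors with equal weights, let $\gamma_0$ be a linear combination of $q$ of them, and put $s^2=q\ln(P)/n$. Suppose $\tilde\gamma$ is linear with $\epsilon_\gamma=O_p(s)$ and $\ell_1$ coefficient error $O_p(q\sqrt{\ln(P)/n})$, the type of rate studied by Belloni and Chernozhukov (2011). Then (3.1) gives $N=O_p(\sqrt Ms^2)$, so $b^\beta=s^\kappa$ gives $R_n=O_p(s^{1+\kappa})$. For $\beta=2$ the estimator is therefore root-n consistent when $q\ln P=O(n^{4/9})$, with no sparsity of $\alpha_0$ and no model for the density. When $D$ uses a bounded number of function values, the correction takes $O(n^2P\ln n)$ operations.

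### 5.3 Lower Bounds

We next show that $\rho_1$, $\rho_2$, and $\rho_3$ cannot be improved. Let $X$ be uniform on $[0,1]$. Let $e$ and all budgets lie in $[0,1]$, with $e>0$ and each stochastic budget at least $\sqrt{\ln(n)/n}$.

In Examples 2 and 3 a *problem* is a library with $\ln|\mathcal G|\le ns^2$ and a function $\tilde\alpha$, both known. Its *model* is the set of distributions satisfying

$$\min_{\zeta\in\mathcal G}\|\zeta-\gamma_0\|\le a,\qquad\|\tilde\alpha-\alpha_0\|\le e.$$

In Example 1 a problem is a pair of libraries with log cardinalities at most $ns_\gamma^2$ and $ns_\alpha^2$. Its model requires that they approximate $\gamma_0$ and $\alpha_0$ within $a_\gamma$ and $a_\alpha$.

**Theorem 7:** *Consider the following cases:*

*1) $Y,Z\in\{-1,1\}$, $\gamma_0=E[Y|X]$, and $\theta_0=E[Z\gamma_0(X)]$;*

*2) $Y,Z\in\{-1,1\}$, $\gamma_0=E[Y|X]$, and $\theta_0=E[\{Z-\gamma_0(X)\}^2]$;*

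*3) $\gamma_0$ is the conditional median, $\theta_0=E[\gamma_0(X)]$, and Assumption 6 ii) holds with a large enough $C$.*

*There is $c>0$ such that in case $i$, for all large $n$ and all budgets, there is a problem for which*

$$\inf_{\check\theta}\ \sup_{F_0}\ \Pr\big\{|\check\theta-\theta_0|\ge c(n^{-1/2}+\rho_i)\big\}\ge1/4,$$

*where the infimum is over all estimators and the supremum is over the model.*

Together with Lemma A3, Theorems 3 to 6 attain these rates uniformly over problems, provided $s\to0$ in case 3. Case 1 is the counterpart of the lower bound of Hu and Simchi-Levi (2026), and its proof follows their arrangement of orthogonal perturbations. The terms $ae+a^2$ correspond to the bounds of Jin and Syrgkanis (2025).

The last term of $\rho_3$ appears to be new. With $a=0$, $e=1$, and $\beta=2$ the minimax rate is $n^{-1/2}+s^{9/5}$. A root-n rate is then possible for all problems exactly when $s=O(n^{-5/18})$, whereas $s=O(n^{-1/4})$ suffices for smooth residuals.

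Finally we consider a first step whose argument differs from the conditioning variable, so that Assumption 1 does not apply. Let $Y,Z\in\{-1,1\}$, $E[Y-\gamma_0(Z)|X]=0$, and $\theta_0=\{\gamma_0(1)+\gamma_0(-1)\}/2$. Let $\alpha_0(X)$ be the minimum norm solution of $E[\alpha_0]=1$ and $E[\alpha_0Z]=0$.

**Theorem 8:** *Let $d,e\in(0,1/4]$. Consider the distributions with $\mathrm{Var}(E[Z|X])=1/4$, $\|\alpha_0-1\|\le2e$, and $\gamma_0(z)$ equal to either $0$ or $d(z-e)$. For every $n$ and every estimator, one of them gives an error of at least $de/2$ with probability at least $1/4$.*

Here the instrument is strong and a library of two functions contains $\gamma_0$. Even so, no estimator improves on the order of the product of the errors of $\tilde\gamma=0$ and $\tilde\alpha=1$.

## Appendix A: Proofs of Theorems

In Lemmas A1 and A2 we condition on the first half sample, and $\mathbb E_{t-1}$ also conditions on $W_1,\dots,W_{t-1}$.

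**Lemma A1:** *Let $z_{jt}$ be adapted with $|z_{jt}|\le1/2$. Let $\omega_{jt}=\omega_{j,t-1}(1+z_{jt})$, where $\omega_{j0}>0$ and $\sum_j\omega_{j0}\le1$. If $d_t:=\mathbb E_{t-1}\sum_j\omega_{j,t-1}z_{jt}\le C$, then $\mathbb E\sum_td_t\ge-1$. Also, with probability at least $1-C/m$, for all $j$,*

$$\Lambda_j:=\sum_{t=1}^m\mathbb E_{t-1}[z_{jt}-2z_{jt}^2]\le2\ln(m^2/\omega_{j0}).$$

**Proof of Lemma A1:** We have

$$0\le\mathbb E\sum_j\omega_{jm}=\sum_j\omega_{j0}+\mathbb E\sum_td_t\le1+Cm,$$

which gives the first conclusion. For $|z|\le1/2$, $(1+z)^{-1}\le1-z+2z^2$. Hence

$$\mathbb E_{t-1}[(1+z_{jt})^{-1}]\le\exp\{-\mathbb E_{t-1}[z_{jt}-2z_{jt}^2]\},$$

and iterated expectations give $\mathbb E[e^{\Lambda_j}\omega_{j0}/\omega_{jm}]\le1$. By the Cauchy-Schwarz inequality,

$$\mathbb E\sum_j\omega_{j0}e^{\Lambda_j/2}\le\Big(\mathbb E\sum_j\omega_{jm}\Big)^{1/2}\Big(\mathbb E\sum_j\frac{\omega_{j0}^2e^{\Lambda_j}}{\omega_{jm}}\Big)^{1/2}\le\sqrt{1+Cm}.$$

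By Markov's inequality $\sum_j\omega_{j0}e^{\Lambda_j/2}\le m^2$ with probability at least $1-C/m$. On that event every term is at most $m^2$. Q.E.D.

The next lemma allows the dictionary to change over time, as in Section 4.

**Lemma A2:** *Suppose the statements in Assumption 1 hold. At step $t$ of (2.1) let each $h$ be replaced by a function $h_t$ determined by $W_1,\dots,W_{t-1}$, with $\|h_t\|\le C$. Put $\bar h^2=m^{-1}\sum_t\|h_t\|^2$ and $A=\mathbb E[m^{-1}\sum_t\|\alpha_t-\alpha_*\|_v^2]$. Then*

$$A\le\mathbb E\langle\hat\alpha-\alpha_*,\tilde\alpha-\alpha_*\rangle+\frac1m,\qquad A\le\|\tilde\alpha-\alpha_*\|_v^2+\frac2m.\tag{A.1}$$

*Also, with probability at least $1-C/m$, for all $h$,*

$$\Big|\frac1m\sum_t\langle\alpha_t-\alpha_*,h_t\rangle\Big|\le Cs(h)\Big(\bar h+\frac1m\Big).\tag{A.2}$$

**Proof of Lemma A2:** Let $u_{jt}=[\eta h_t]_1/(2M)$ and $z_{jt}=T(W_t,\alpha_t,u_{jt})$, so that $|z_{jt}|\le1/2$. The series $H_t=\sum_j\omega_{j,t-1}u_{jt}$ converges uniformly because $\omega_{jt}\le(3/2)^t\omega_{j0}$. Since $T$ is linear and bounded in $u$, we have $d_t=\langle\alpha_*-\alpha_t,H_t\rangle$.

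At each $x$, $\alpha_t$ is the projection of $\tilde\alpha+H_t$ on $[-B,B]$, and this interval contains $\alpha_*$. Thus $(\tilde\alpha+H_t-\alpha_t)(\alpha_*-\alpha_t)\le0$ pointwise. Multiplying by $v\ge0$ and integrating gives

$$d_t\le\langle\alpha_*-\alpha_t,\alpha_t-\tilde\alpha\rangle=\langle\alpha_t-\alpha_*,\tilde\alpha-\alpha_*\rangle-\|\alpha_t-\alpha_*\|_v^2\le C.$$

Summing over $t$ and using $\mathbb E\sum_td_t\ge-1$ gives the first inequality in (A.1). The second follows from $2\langle u_1,u_2\rangle\le\|u_1\|_v^2+\|u_2\|_v^2$.

Next, $|y-[y]_1|\le y^2$ and $|v(\alpha_*-\alpha_t)|\le C$. By Assumption 1,

$$2M\,\mathbb E_{t-1}z_{jt}\ge\eta\langle\alpha_*-\alpha_t,h_t\rangle-C\eta^2\|h_t\|^2,\qquad M\,\mathbb E_{t-1}z_{jt}^2\le C\eta^2\|h_t\|^2.$$

Also $\ln(m^2/\omega_{j0})\le C\ln(m/\pi(h))$. Multiply the bound of Lemma A1 by $2M/m$ and use both signs of $\eta$. On the event of that lemma, the left side of (A.2) is at most $C\{\eta\bar h^2+s(h)^2/\eta\}$ for all $h$ and all positive $\eta\in\mathcal E$.

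If $s(h)\ge1$, then (A.2) follows from Cauchy-Schwarz. Otherwise $m^{-1/2}\le s(h)<1$, so $s(h)/(\bar h+1/m)$ lies in $[1/(Cm),m]$. Some $\eta\in\mathcal E$ is within a constant factor of this number, and that $\eta$ gives (A.2). Q.E.D.

**Proof of Theorem 1:** Conclusions i) and ii) follow from Lemma A2 with $h_t=h$ and convexity of the squared norm. On the event in ii), write any $\delta$ as a linear combination of members of $\mathcal H$ plus a residual. Apply ii) to the members and Cauchy-Schwarz to the residual, and take the infimum. This gives

$$|\langle\hat\alpha-\alpha_*,\delta\rangle|\le CN(\delta,\|\hat\alpha-\alpha_*\|).\tag{A.3}$$

Take $\delta=\tilde\alpha-\alpha_*$. Since $\|\hat\alpha-\alpha_*\|\le2B$, the inner product is at most $CN(\tilde\alpha-\alpha_*,1)$ on the event and at most $C$ off it. The first inequality in (A.1) then gives iii). Q.E.D.

**Proof of Lemma 2:** For i), let $\zeta$ attain $K(a)$ and use the single element $h=\tilde\gamma-\zeta$. The residual has norm at most $a$, $\|h\|\le\epsilon_\gamma+a$, and $s(h)\le C\sqrt Ms$.

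For ii) we may assume the integral is finite. Let $t_k=2^{-k}(\epsilon_\gamma+1/m)$ and let $J$ be the first index with $t_J\le1/m$. Put $\zeta_0=\tilde\gamma$ and let $\zeta_k$ attain $K(t_k)$ for $1\le k\le J$. Then

$$\tilde\gamma-\gamma_0=\sum_{k=1}^Jh_k+(\zeta_J-\gamma_0),\qquad h_k=\zeta_{k-1}-\zeta_k.$$

The residual has norm at most $1/m$. Also $\|h_k\|+1/m\le5t_k$ and $\ln(1/\pi(h_k))\le2K(t_k)+C$. Since $K$ is nonincreasing,

$$s(h_k)\Big(\|h_k\|+\frac1m\Big)\le C\sqrt{\frac Mm}\int_{t_k/2}^{t_k}\sqrt{K(t)+\ln m}\,dt.$$

Summing over $k$ gives the result. Q.E.D.

The following standard fact supplies initial learners.

**Lemma A3:** *Let $L_\zeta(W)$ be the loss of $\zeta$ minus the loss of $\gamma_0$. Suppose that for all $\zeta\in\mathcal G$, $|L_\zeta|\le C$, $E[L_\zeta^2]\le C\|\zeta-\gamma_0\|^2$, and $c\|\zeta-\gamma_0\|^2\le E[L_\zeta]\le C\|\zeta-\gamma_0\|^2$. Let $\tilde\gamma$ minimize over $\mathcal G$ the average loss in the first half sample plus $C_1\ln(1/\pi_{\mathcal G}(\zeta))/n$, with $C_1$ large enough. Then $\epsilon_\gamma=O_p(a+s)$ for any budgets $(a,s)$.*

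**Proof of Lemma A3:** Let $\bar L_\zeta$ be the sample average and $p_\zeta=C_1\ln(n/\pi_{\mathcal G}(\zeta))/n$. Bernstein's inequality and a union bound give $|\bar L_\zeta-E[L_\zeta]|\le E[L_\zeta]/2+p_\zeta$ for all $\zeta$, with probability at least $1-2/n$. On that event

$$\tfrac12E[L_{\tilde\gamma}]\le\bar L_{\tilde\gamma}+p_{\tilde\gamma}\le\bar L_\zeta+p_\zeta\le\tfrac32E[L_\zeta]+2p_\zeta.$$

Take $\zeta$ to attain $K(a)$. Q.E.D.

Under Assumption 2 the lemma applies to $\gamma_0$ with loss $S\zeta^2-2D_2(w,\zeta)$, and to $\alpha_0$ with loss $S\zeta^2-2D_1(w,\zeta)$. This includes least squares with a bounded outcome. Under Assumption 6 it applies to the check loss, which is Lipschitz and whose conditional expectation has second derivative $f(\cdot|x)$.

**Proof of Theorem 3:** The functions $H_t$ and $H_t'$ are uniformly convergent sums, so they are continuous in their second arguments and measurable in $x$ and the past data. Substituting one equation of (4.1) into the other gives a continuous map $z\mapsto\Gamma(x,z)$ of $[-B,B]$ into itself, which has a smallest fixed point. That point is at most $z_0$ exactly when $\min_{-B\le z\le z_0}\{\Gamma(x,z)-z\}\le0$, so it is measurable. Thus $\alpha_t$ and $\gamma_t$ are determined by the past, and Lemma A2 applies to both copies, with targets $\alpha_0$ and $\gamma_0$.

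Let $\bar\epsilon_\gamma^2=m^{-1}\sum_t\|\gamma_t-\gamma_0\|^2$ and define $\bar\epsilon_\alpha$ likewise. By (A.1), $\bar\epsilon_\gamma=O_p(\epsilon_\gamma+n^{-1/2})$ and $\bar\epsilon_\alpha=O_p(\epsilon_\alpha+n^{-1/2})$. By Assumption 2 the averaged moment function at $\theta_0$ is within $C(\bar\epsilon_\gamma+\bar\epsilon_\alpha)$ of $\psi_0$ in norm. Its mean is $-\Delta$, where

$$\Delta=\frac1m\sum_t\langle\alpha_t-\alpha_0,\gamma_t-\gamma_0\rangle.$$

Chebyshev's inequality, conditional on the observations outside each fold, gives

$$\hat\theta-\theta_0=\frac1n\sum_i\psi_0(W_i)+O_p\Big(\max_\ell\Big\{\frac{\bar\epsilon_\gamma+\bar\epsilon_\alpha}{\sqrt n}+|\Delta|\Big\}\Big).\tag{A.4}$$

By Cauchy-Schwarz, $|\Delta|\le C\bar\epsilon_\gamma\bar\epsilon_\alpha$. Next use the decompositions in the proof of Lemma 2 with $\gamma_t$ and $\bar\epsilon_\gamma$ in place of $\tilde\gamma$ and $\epsilon_\gamma$. Apply (A.2) to each difference and Cauchy-Schwarz to the residual. With probability approaching one, $|\Delta|$ is then at most $C$ times each bound in Lemma 2, with $(e,\epsilon_\gamma)$ replaced by $(\bar\epsilon_\alpha,\bar\epsilon_\gamma)$. The second copy gives the same bounds with $\gamma$ and $\alpha$ exchanged.

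For a), note that $\bar\epsilon_\gamma=O_p(a_\gamma+s_\gamma)$ and $\bar\epsilon_\alpha=O_p(a_\alpha+s_\alpha)$. Use Cauchy-Schwarz if $s_\gamma\le a_\gamma$ and the first bound of Lemma 2 otherwise. In both cases $\Delta=O_p(a_\gamma a_\alpha+a_\gamma s_\alpha+s_\gamma^2)$. The symmetric bound also holds, so $\Delta=O_p(\rho_1)$.

For b), we have $\sqrt n\Delta\overset p\to0$ by Cauchy-Schwarz under i), by the previous paragraph under ii), and by the second bound of Lemma 2 under iii) or iv). The conclusion follows from (A.4) and the central limit theorem. Q.E.D.

**Proof of Theorem 4:** The function $N(\delta,\cdot)$ is nondecreasing, and $N(\delta,Ae)\le AN(\delta,e)$ for $A\ge1$. A combination whose residual has norm above $\|\delta\|$ is no better than the empty one, so $N(\delta,e+e')\le N(\delta,e)+e'\|\delta\|$.

By Theorem 1 i), $\|\hat\alpha-\alpha_*\|=O_p(\epsilon_\alpha+\|\alpha_*-\alpha_0\|+n^{-1/2})$. Apply (A.3) with $\delta=\tilde\gamma-\gamma_0$. Since $|\hat\alpha|\le B$, the definition of $r_n$ and the properties of $N$ give

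$$\bar\psi(\tilde\gamma,\hat\alpha,\theta_0)=O_p(R_n+\epsilon_\gamma n^{-1/2}).$$

The observations in $I_\ell$ are independent of $(\tilde\gamma_\ell,\hat\alpha_\ell)$. By the conditional Chebyshev inequality and Assumption 3,

$$\hat\psi(\theta_0)-\frac1n\sum_i\psi_0(W_i)=O_p\Big(R_n+\max_\ell\frac{\epsilon_\gamma+\varpi(\epsilon_\gamma+\|\hat\alpha-\alpha_0\|)}{\sqrt n}\Big).$$

The numerator is bounded, which gives the first conclusion.

For (5.1) it remains to show that $\|\hat\alpha-\alpha_0\|\overset p\to0$. If $\epsilon_\alpha\overset p\to0$ this follows from Theorem 1 i). In the other case, for each $h$ in the dense family,

$$N(-\alpha_*,1)\le\|\alpha_*-\alpha_0\|+\|\alpha_0-h\|+Cs(h).$$

Here $s(h)\to0$, and $\|\alpha_0-h\|$ can be made arbitrarily small. Theorem 1 iii) then gives the claim.

Under Assumption 4, $\hat G'\hat\Upsilon\hat\psi(\hat\theta)=0$ with probability approaching one. A mean value expansion of each row of $\hat\psi$ gives

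$$\sqrt n(\hat\theta-\theta_0)=-(G'\Upsilon G)^{-1}G'\Upsilon\sqrt n\hat\psi(\theta_0)+o_p(1),$$

and normality follows from (5.1). By Assumptions 3 and 4 iv) and the conditional Markov inequality, the sample mean of $|\psi(W_i,\tilde\gamma_\ell,\hat\alpha_\ell,\tilde\theta_\ell)-\psi_0(W_i)|^2$ is $o_p(1)$. Cauchy-Schwarz and the law of large numbers give $\hat\Psi\overset p\to\Psi$, so $\hat V\overset p\to V$. Q.E.D.

**Proof of Theorem 5:** Let $\varrho_j$ be the relative density of $X^j$ and put

$$v(x)=-E[\lambda'(W,\tilde\gamma(x))|X=x],\qquad\nu(x)=\sum_j\varrho_j(x)E[g_j(W,\tilde\gamma,\tilde\theta)|X^j=x].$$

Then $E[T(W,\alpha,u)]=E[(\nu-v\alpha)u]$. Assumption 5 bounds $\nu$, $v$, and $1/v$, and gives $E[T^2]\le C\|u\|^2$. Hence Assumption 1 holds with $\alpha_*=\nu/v$.

Orthogonality of $\psi$ means that $\alpha_0$ is the same ratio evaluated at $(\gamma_0,\theta_0)$. The Lipschitz conditions, $\varrho_j\le C$, and Jensen's inequality give

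$$\|\alpha_*-\alpha_0\|\le C(\epsilon_\gamma+|\tilde\theta-\theta_0|).$$

Bounded derivatives and Assumption 5 iv) give Assumption 3 with $\varpi(t)=Ct$.

Let $\delta=\tilde\gamma-\gamma_0$. For $|\alpha|\le B$, a Taylor expansion bounds $|\psi(W,\tilde\gamma,\alpha,\theta_0)-\psi(W,\gamma_0,\alpha,\theta_0)-T(W,\alpha,\delta)|$ by

$$C\Big\{\delta(X)^2+\sum_j\delta(X^j)^2+|\tilde\theta-\theta_0|\sum_j|\delta(X^j)|\Big\}.$$

The conditional moment restriction gives $\bar\psi(\gamma_0,\alpha,\theta_0)=0$. Taking expectations, $r_n\le C\epsilon_\gamma(\epsilon_\gamma+|\tilde\theta-\theta_0|)$.

Part a) now follows from Lemma 2 i). In part b), $\sqrt nr_n\overset p\to0$, and Lemma 2 ii) gives

$$\sqrt nN(\tilde\gamma-\gamma_0,B)\le C\Big\{n^{-1/2}+\int_0^{\epsilon_\gamma+1/m}\sqrt{K(t)}\,dt+\Big(\epsilon_\gamma+\frac1m\Big)\sqrt{\ln m}\Big\}\overset p\to0.$$

Thus Theorem 4 applies. Q.E.D.

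**Proof of Theorem 6:** Let $v(x)=\int k(t)f(\tilde\gamma(x)+bt|x)dt$. By a Taylor expansion, $|v(x)-f(\tilde\gamma(x)|x)|\le Cb^\beta$. Hence $v$ is bounded and bounded away from zero for small $b$. Also

$$E[b^{-2}k((Y-\tilde\gamma(X))/b)^2|X]\le C/b.$$

Therefore Assumption 1 holds with $\alpha_*=\nu/v$. Since $\|1(Y<\tilde\gamma)-1(Y<\gamma_0)\|^2\le C\epsilon_\gamma$, Assumption 3 holds with $\varpi(t)=C(t+\sqrt t)$.

Let $\delta=\tilde\gamma-\gamma_0$. Because $f$ is Lipschitz in $y$, $|v(x)-f(y|x)|\le C(b^\beta+|\delta(x)|)$ for all $y$ between $\gamma_0(x)$ and $\tilde\gamma(x)$. It follows that $\|\alpha_*-\alpha_0\|\le C(b^\beta+\epsilon_\gamma)$ and

$$\big|\bar\psi(\tilde\gamma,\alpha,\theta_0)-\langle\alpha_*-\alpha,\delta\rangle\big|=\Big|E\Big[\alpha(X)\int_{\gamma_0(X)}^{\tilde\gamma(X)}\{v(X)-f(y|X)\}dy\Big]\Big|\le C\epsilon_\gamma(b^\beta+\epsilon_\gamma).$$

This gives the bound on $r_n$.

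For a), if $e\le s^\kappa$ use $N\le\epsilon_\alpha\epsilon_\gamma$ to get $R_n=O_p((a+s)(e+a+s))=O_p(\rho_3)$. If $e>s^\kappa$, then $b^{-1/2}=s^{\kappa-1}$ and Lemma 2 i) gives

$$R_n=O_p\big(ae+(a+s)(s^\kappa+a+s)\big).$$

This is $O_p(\rho_3)$ because $as^\kappa\le ae$.

For b), $b^{-1/2}=\delta_n^{\kappa-1}$ and $n^{-1/2}=\delta_n^{1+p/2}$. The integral in Lemma 2 ii) is $O_p(\delta_n^{1-p/2})$. Therefore $R_n=O_p(\delta_n^{1+\kappa})$, which is $o_p(n^{-1/2})$ because $p<2\kappa$. Also $M\ln(n)/n\to0$, and Assumption 4 holds with $G=-1$. Theorem 4 applies. Q.E.D.

**Proof of Theorem 7:** We use the following form of Le Cam's method. Suppose two mixtures of sample distributions are within total variation distance $1/2$, and $\theta_0$ is constant on each, with values $\Delta$ apart. Then every estimator has error at least $\Delta/2$ with probability at least $1/4$ under some component.

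Let $\xi_1,\dots,\xi_J$ be the Rademacher functions on $[0,1]$, which are orthonormal, have mean zero, and take values $\pm1$. Given densities $f_+$ and $f_-$ for the variables other than $X$, put

$$f_\circ=(f_++f_-)/2,\qquad\chi=\int(f_+-f_\circ)^2/f_\circ.$$

Let $F_j$ have conditional density $f_\pm$ where $\xi_j(x)=\pm1$, and let $F_\circ$ have conditional density $f_\circ$. Then $dF_j/dF_\circ=1+\xi_j(f_+-f_\circ)/f_\circ$, and these ratios have inner products $1+\chi1(j=j')$ under $F_\circ$. The chi-squared divergence of $J^{-1}\sum_jF_j^n$ from $F_\circ^n$ is therefore

$$\{(1+\chi)^n-1\}/J.\tag{A.5}$$

If no library has to include the perturbations, $J$ can be taken so large that (A.5) is arbitrarily small. Otherwise take $J(s)=\lfloor e^{ns^2}\rfloor-1$, so that $J(s)+1$ functions fit in a library with budget $s$. Then (A.5) is at most $2n^{-1/2}$ whenever $\chi\le s^2/2$ and $n\ge4$.

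A sum of a fixed number of terms is bounded by a multiple of the largest. It therefore suffices to treat the terms of $n^{-1/2}+\rho_i$ separately, using different problems. Below $c$ is small.

*Case 1.* Here $\alpha_0=E[Z|X]$. Take $f_\pm(y,z)=(1\pm dy\pm\sigma z)/4$, so that $\chi=d^2+\sigma^2$. Under $F_j$ we have $(\gamma_0,\alpha_0,\theta_0)=(d\xi_j,\sigma\xi_j,d\sigma)$, and under $F_\circ$ all three are zero. By symmetry assume $s_\gamma\le s_\alpha$. We use three choices:

- $(d,\sigma)=c(a_\gamma,a_\alpha)$, with $\mathcal G=\mathcal A=\{0\}$ and $J$ large.
- $(d,\sigma)=c(s_\gamma,s_\gamma)$, with $J=J(s_\gamma)$, $\mathcal G=\{0,d\xi_1,\dots,d\xi_J\}$, and $\mathcal A=\{0,\sigma\xi_1,\dots,\sigma\xi_J\}$.
- $(d,\sigma)=c(\min\{a_\gamma,s_\alpha\},s_\alpha)$, with $J=J(s_\alpha)$, $\mathcal G=\{0\}$, and $\mathcal A=\{0,\sigma\xi_1,\dots,\sigma\xi_J\}$.

The three separations sum to $c^2(a_\gamma a_\alpha+s_\gamma^2+s_\alpha\min\{a_\gamma,s_\alpha\})$, which is at least $c^2\rho_1/2$. To see this when $a_\gamma\le s_\alpha$, use the first term of the minimum in $\rho_1$. Otherwise use the second term and $a_\alpha s_\gamma\le a_\alpha a_\gamma$.

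*Case 2.* Here $\alpha_0=2(\gamma_0-E[Z|X])$. Take $\tilde\alpha=0$ and $f_\pm(y,z)=\{1\pm dy\pm(d+\sigma)z\}/4$, so that $\chi=d^2+(d+\sigma)^2$. Under $F_j$,

$$(\gamma_0,\alpha_0,\theta_0)=(d\xi_j,\,-2\sigma\xi_j,\,1-2d\sigma-d^2),$$

and under $F_\circ$ the values are $(0,0,1)$. The choice $(d,\sigma)=c(a,e)$ with $\mathcal G=\{0\}$ and $J$ large gives $ae+a^2$. The choice $(d,\sigma)=(cs,0)$ with $\mathcal G=\{0,d\xi_1,\dots,d\xi_{J(s)}\}$ gives $s^2$.

*Case 3.* Fix a smooth positive density $p_0$ on $\mathbb R$ with bounded derivatives and Lipschitz logarithm, whose CDF equals $e^y/2$ for $|y|\le1/4$. Fix a smooth even function $\varphi$ that is supported on $[-1,1]$, equals one on $[-1/2,1/2]$, and integrates to zero. For $0<b\le1$, $0\le d\le cb$, and $0\le\sigma\le cb^\beta$, let

$$f_\pm(y)=p_0(y\mp d)\mp\sigma\varphi\big((y\mp d)/b\big).$$

These are densities, and they and $f_\circ$ satisfy Assumption 6 ii). Since $f_\circ\ge p_0/C$ and $|p_0(y-d)-p_0(y+d)|\le Cd\,p_0(y)$, we have $\chi\le C(d^2+\sigma^2b)$.

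The median of $f_\pm$ is $\pm d$, and its density there is $1/2\mp\sigma$. Thus under $F_j$, $\gamma_0=d\xi_j$ and $\theta_0=0$. For $|y|\le b/8$ the CDF of $f_\pm$ is $e^{y\mp d}/2\mp\sigma(y\mp d)$. The CDF of $f_\circ$ on that interval is therefore

$$\tfrac12e^y\cosh d+\sigma d.$$

Its median is $y_0=\ln(1-2\sigma d)-\ln\cosh d$, which satisfies

$$2\sigma d+d^2/3\le|y_0|\le d,$$

and its density at $y_0$ is $1/2-\sigma d$. Hence the separation is at least $2\sigma d+d^2/3$. Under all of these distributions $|\alpha_0-2|\le8\sigma$, and we take $\tilde\alpha=2$.

The choice $b=1$ and $(d,\sigma)=c(a,e)$, with $\mathcal G=\{0\}$ and $J$ large, gives $ae+a^2$. Next take

$$b=s^{2/(2\beta+1)},\qquad d=cs,\qquad\sigma=c\min\{e,s^\kappa\},\qquad\mathcal G=\{y_0,d\xi_1,\dots,d\xi_{J(s)}\}.$$

The restrictions on $d$ and $\sigma$ hold because $b\ge s$ and $b^\beta=s^\kappa$. Also $\sigma^2b\le c^2s^2$, so $\chi\le s^2/2$. This choice gives $s^2+s\min\{e,s^\kappa\}$.

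*The term $n^{-1/2}$.* In cases 1 and 2 let $X,Y,Z$ be independent with $E[Y]=E[Z]=\mu$, and compare $\mu=1/4$ with $\mu=1/4+cn^{-1/2}$. Then $\theta_0=\mu^2$ in case 1, while $\theta_0=1-\mu^2$ and $\alpha_0=0$ in case 2. In case 3 compare $p_0(y)$ with $p_0(y-cn^{-1/2})$, both of which have $\alpha_0=2$. In each case libraries of two constants suffice. The chi-squared divergence for one observation is at most $Cc^2/n$, so Le Cam's method applies. Q.E.D.

**Proof of Theorem 8:** For $\iota\in\{0,1\}$ use the construction preceding (A.5) with

$$f_\pm(y,z)=\{1+z(e\pm1/2)\pm\iota yd/2\}/4.$$

Under $F_j$ we have $E[Z|X]=e+\xi_j/2$ and $E[Y|X]=\iota d\xi_j/2$. Hence $\gamma_0(z)=\iota d(z-e)$, $\theta_0=-\iota de$, and $\alpha_0=1-2e\xi_j$. All of these distributions satisfy the conditions of the theorem.

The average $f_\circ=(1+ez)/4$ does not depend on $\iota$. By (A.5), for large $J$ both mixtures are within total variation distance $1/4$ of $F_\circ^n$, and so within $1/2$ of each other. Le Cam's method gives the conclusion. Q.E.D.
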